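\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ann}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\LC}{\mathcal{C}}
\newcommand{\LD}{\mathcal{D}}
\newcommand{\LE}{\mathcal{E}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\disj}{\mathrm{disj}}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}
\title{Dyson's circular ensemble for non-intersecting planar Brownian paths\\ and an application to critical percolation}
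\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Condition $k$ independent planar Brownian paths across an annulus to be pairwise disjoint. We show that, as the inner radius tends to zero, their endpoints on the outer circle converge in total variation to Dyson's circular ensemble with $\beta=4/3$. We then consider critical site percolation on the triangular lattice, conditioned to have $2k$ interfaces from the center of a disc to its boundary, and show that the endpoints of every second interface converge to the same ensemble. This realizes a circular ensemble with a non-classical parameter in critical planar models, a phenomenon proposed by Cardy in 2003.
\end{abstract}

\tableofcontents

\section{Introduction}
In 2003, Cardy~\cite{Car03} proposed that Dyson's circular ensembles occur in critical planar models, with parameters other than the classical values $\beta=1,2,4$. In his picture, several mutually avoiding curves join a small hole at the center of a disc to the boundary, and the ensemble is the law of their endpoints. For the uniform spanning tree this is now a theorem~\cite{BLLP25}, with the classical value $\beta=1$. To our knowledge, no non-classical circular ensemble has been obtained in this way. In this article we obtain one in two models. Theorem~\ref{thm::BM} identifies the exit law of $k$ non-intersecting planar Brownian paths as the circular ensemble with $\beta=4/3$. Theorem~\ref{thm::perco} finds the same law in critical percolation.

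\subsection{Circular ensembles and conformally invariant curves}
Write $\sn{\theta}=|e^{\ii\theta}-1|$. For $k\ge2$ and $\beta>0$, the circular $\beta$-ensemble is the law of $k$ points $e^{\ii x_1},\ldots,e^{\ii x_k}$ with density proportional to
\begin{equation}\label{eqn::CbE}
\prod_{1\le i<j\le k}\sn{x_j-x_i}^{\beta}.
\end{equation}
For $\beta=1,2,4$ it is the eigenvalue law of one of Dyson's matrix models~\cite{Dys62}.

Cardy's paper has a dynamical part and a static part. The dynamical part says that multiple radial SLE from given boundary points is driven by Dyson Brownian motion; see~\cite{HL21} for a rigorous treatment. The static part concerns the law of the boundary points when the model itself chooses them. The closest results on the static part are the following.
\begin{itemize}
\item For loop-erased walks and branches of the uniform spanning tree, one finds the circular orthogonal ensemble. See Arista and O'Connell~\cite{AO19}, and Berestycki, Lis, Liu and Peltola~\cite{BLLP25}. These models have determinantal formulas.
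\item Liu~\cite{Liu25} considers multiple $\mathrm{SLE}_\kappa(\frac{\kappa-6}{2},\frac{\kappa-6}{2})$ curves, which describe Ising interfaces for $\kappa=3$, running from marked boundary points to a boundary arc. When the starting points merge, the hitting points of every second curve form a Jacobi ensemble with $\beta=8/\kappa$.
\end{itemize}
Our curves come from the interior of the domain, and no determinantal formula is available for them.

\subsection{Non-intersecting Brownian paths}
Let $\mathsf{B}^1,\ldots,\mathsf{B}^k$ be independent planar Brownian motions from the origin. Let $\tau^j$ be the exit time of $\mathsf{B}^j$ from the unit disc $\DD$, and let $\sigma^j_r$ be its last visit to the circle of radius $r$ before $\tau^j$. Denote by $E_r$ the event that the $k$ sets $\mathsf{B}^j[\sigma^j_r,\tau^j]$ are pairwise disjoint. Set
\[\xi_k=\frac{4k^2-1}{12}.\]

\begin{theorem}\label{thm::BM}
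Fix $k\ge2$. As $r\to0$, the conditional law of $(\mathsf{B}^1(\tau^1),\ldots,\mathsf{B}^k(\tau^k))$ given $E_r$ converges in total variation to the circular $\beta$-ensemble with $\beta=4/3$. Moreover, $r^{-\xi_k}|\log r|^{-k}\,\PP[E_r]$ converges to a constant in $(0,\infty)$.
\end{theorem}

The exponent $\xi_k$ is due to Lawler, Schramm and Werner~\cite{LSW01}. For two paths, the convergence of the conditioned paths goes back to Lawler~\cite{Law95}, and it underlies the Green's function of Brownian cut points~\cite{HLLS22}. What Theorem~\ref{thm::BM} adds is the explicit exit law for every $k$.

\subsection{Application to critical percolation}
Color the faces of the hexagonal lattice of mesh $\delta$ blue or yellow, independently and with probability $1/2$. Orient the interfaces between the two colors so that blue is on the left. Let $\Ann_r=\{r<|z|<1\}$. A \emph{crossing} is a sub-arc of an interface that runs in $\Ann_r$ from one boundary circle to the other. Outward and inward crossings alternate around the annulus. Let $N$ be the number of outward crossings, so that $\{N\ge k\}$ is the event of $2k$ arms of alternating colors. Let $z_1,\ldots,z_N\in\partial\DD$ be the endpoints of the outward crossings.

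\begin{theorem}\label{thm::perco}
Fix $k\ge2$. Conditional on $\{N\ge k\}$, as $\delta\to0$ and then $r\to0$, the probability of $\{N=k\}$ tends to one and $\{z_1,\ldots,z_k\}$ converges to the circular $\beta$-ensemble with $\beta=4/3$. That is, if $g$ is a symmetric continuous function on $(\partial\DD)^k$ and $\bar g$ is its mean under this ensemble, then
\[\lim_{r\to0}\limsup_{\delta\to0}\Big|\E\big[g(z_1,\ldots,z_k)\one_{\{N=k\}}\,\big|\,N\ge k\big]-\bar g\Big|=0.\]
\end{theorem}

\begin{remark}
Cardy forbids all other curves from ending on the outer circle, and the erratum to~\cite{Car03} predicts the exponent $2/\kappa$ in~\eqref{eqn::CbE} for that boundary condition. We do not treat that boundary condition: in our theorems the outer circle is unconstrained. The endpoints then have conformal weight one, and the exponent is $\kappa/2$, where $\kappa=8/3$ describes the outer boundaries of the curves. The two expressions agree for the uniform spanning tree, where $\kappa=2$. For percolation, $4/3=8/6$ matches the relation in~\cite{Liu25}.
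\end{remark}

\paragraph*{Outline and strategy.}
Our main idea is taken from Feng, Liu and Wu~\cite{FLW23}. They read the integration variable of a Coulomb gas integral as a random hitting point. Its density is the integrand, and given its position the curves are $\mathrm{SLE}_\kappa(\rho)$ processes. We read~\eqref{eqn::CbE} with $\beta=4/3$ as such an integrand. We sample the endpoints from it, and from one of them we run a radial $\mathrm{SLE}_{8/3}(2/3,8/3,\ldots,8/3)$ with the others as force points. This curve plays the role of one side of a Brownian path.

Section~\ref{sec::pre} collects the martingales we need. Seen from the origin, the force points collapse as the curve grows, so we must understand disjoint excursions started close together. This is done in Section~\ref{sec::half}, with an additive error. In Section~\ref{sec::annulus} we prove Theorem~\ref{thm::BM}. An additive error suffices there because the force points are random: given the curve, they still follow a Coulomb gas law, and so they stay well spread inside the collapsing interval. In Section~\ref{sec::perco} we prove Theorem~\ref{thm::perco} by replacing interfaces with Brownian paths one at a time. Appendix~\ref{appendix} contains the proof of two restriction identities.

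\section{Preliminaries}\label{sec::pre}
\paragraph*{Brownian excursions.}
For points $x,y$ on analytic boundary arcs of a domain $\Omega$, let $\mu_\Omega(x,y)$ be the Brownian excursion measure from $x$ to $y$. Its mass is the Poisson kernel $H_\Omega(x,y)$, normalized by $H_\HH(x,y)=|x-y|^{-2}$. We use two properties~\cite[Chapter~5]{Law05}.
\begin{itemize}
\item Covariance: the image of $\mu_\Omega(x,y)$ under a conformal map $\varphi$ is $|\varphi'(x)\varphi'(y)|\mu_{\varphi(\Omega)}(\varphi(x),\varphi(y))$.
\item Restriction: if $U\subset\Omega$ agrees with $\Omega$ near $x$ and $y$, then $\mu_U(x,y)$ is $\mu_\Omega(x,y)$ restricted to paths in $U$.
\end{itemize}
We write $\one_\disj$ for the indicator that the paths under consideration are pairwise disjoint. For simply connected $\Omega$, set
\begin{equation}\label{eqn::Z3}
\LZ_\Omega(w,v,y)=H_\Omega(w,y)^{3/4}H_\Omega(v,y)^{1/4}H_\Omega(w,v)^{-1/8}.
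\end{equation}
It is covariant with weights $5/8,\,1/8,\,1$ at $w,v,y$, and $|v-w|^{-1/4}\LZ_\Omega(w,v,y)\to H_\Omega(w,y)$ as $v\to w$.

\paragraph*{SLE and Coulomb gas martingales.}
From now on $\kappa=8/3$. Set $\Delta(\rho)=\rho(3\rho+4)/32$, so that $\Delta(2/3)=1/8$ and $\Delta(8/3)=1$. Chordal $\mathrm{SLE}_\kappa(\rho_1,\ldots,\rho_n)$ with force points $x_j$ is given by
\[\partial_tg_t(z)=\frac{2}{g_t(z)-W_t},\qquad \ud W_t=\sqrt\kappa\,\ud B_t-\sum_j\frac{\rho_j\,\ud t}{X^j_t-W_t},\qquad X^j_t=g_t(x_j).\]
It is $\mathrm{SLE}_\kappa$ weighted by the local martingale~\cite[Theorem~6]{SW05}
\begin{equation}\label{eqn::chordalmart}
\prod_jg_t'(x_j)^{\Delta(\rho_j)}|X^j_t-W_t|^{\rho_j/\kappa}\prod_{i<j}|X^j_t-X^i_t|^{\rho_i\rho_j/(2\kappa)}.
\end{equation}
In the radial case $g_t$ maps $\DD\setminus\gamma[0,t]$ onto $\DD$, with $g_t(0)=0$ and $g_t'(0)=e^t$. We identify $x\in\R$ with $e^{\ii x}$, and write $g_t(e^{\ii z})=e^{\ii\phi_t(z)}$ and $X^j_t=\phi_t(x_j)$. Then
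\[\partial_t\phi_t(z)=\cot\frac{\phi_t(z)-W_t}{2},\qquad \ud W_t=\sqrt\kappa\,\ud B_t-\sum_j\frac{\rho_j}{2}\cot\frac{X^j_t-W_t}{2}\,\ud t.\]
With $\sigma=\sum_j\rho_j$, It\^o's formula shows that the corresponding local martingale is
\begin{equation}\label{eqn::radialmart}
e^{\sigma(\sigma+4)t/(8\kappa)}\prod_j\phi_t'(x_j)^{\Delta(\rho_j)}\sn{X^j_t-W_t}^{\rho_j/\kappa}\prod_{i<j}\sn{X^j_t-X^i_t}^{\rho_i\rho_j/(2\kappa)}.
\end{equation}
A quotient of two such expressions is a local martingale for the process of the denominator, and weighting by it gives the process of the numerator. If a force point occurs in both with the same $\rho>-2$, the quotient is smooth when this point meets $W_t$. The same It\^o computation then applies when the point starts at $W_0^\pm$ or bounces off $W_t$.

Chordal $\mathrm{SLE}_{8/3}(\rho)$ with one force point and $\rho>-2$ is a simple curve tending to $\infty$. It does not touch the boundary on the side opposite to the force point, and for $\rho\ge-2/3$ it touches neither side~\cite{LSW03,MS16}. Radial $\mathrm{SLE}_{8/3}(2/3)$ is also simple and does not return to the boundary~\cite{MS17}.

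\paragraph*{Conformal restriction.}
For a compact set $A$ attached to $\R$, let $g_A$ map the unbounded component of $\HH\setminus A$ onto $\HH$, with $g_A(z)-z\to0$ at $\infty$. We use the following facts from~\cite[Proposition~4.1 and Theorem~8.4]{LSW03}.
\begin{itemize}
\item A Brownian excursion from $x$ to $\infty$ avoids $A$ with probability $g_A'(x)$.
\item If $A\cap\R\subset(x,\infty)$, then $\mathrm{SLE}_{8/3}(\rho)$ from $x$ with force point $x^-$ avoids $A$ with probability $g_A'(x)^{\Delta(\rho+2)}$.
\end{itemize}
In particular, the right boundary of the Brownian excursion is an $\mathrm{SLE}_{8/3}(2/3)$. The next lemma is a variant of computations in~\cite{LSW03,Dub05,Wer04,Wu15}. It is proved in Appendix~\ref{appendix}.

\begin{lemma}\label{lem::restriction}
\begin{enumerate}
\item[(a)] Let $U\subset\DD\setminus\{0\}$ be simply connected and agree with $\DD$ near $w$. Let $y$ lie on an analytic arc of $\partial U$, with $|y|<e^{-t}/4$. Let $\gamma$ be radial $\mathrm{SLE}_{8/3}(2/3)$ from $w$ with force point $w^+$, and let $V_t$ be the image of the force point. Then
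\[H_U(w,y)=\E\left[\one_{\{\gamma(0,t]\subset U\}}\,e^{-t/4}\,|g_t'(y)|\,\frac{\LZ_{g_t(U\setminus\gamma[0,t])}(W_t,V_t,g_t(y))}{\sn{V_t-W_t}^{1/4}}\right].\]
\item[(b)] Let $U\subset\Omega$ be simply connected domains, and let $w,v,y\in\partial\Omega$ be distinct and in counterclockwise order. Suppose that $U$ agrees with $\Omega$ near the arc $[w,v]$ and near $y$. Let $\gamma$ be $\mathrm{SLE}_{8/3}(2/3)$ in $\Omega$ from $w$ to $y$ with force point $v$. Let $q_\gamma(v;U)$ be the probability that a Brownian excursion from $v$ to $y$, in the component of $\Omega\setminus\gamma$ to the right of $\gamma$, stays in $U$. Then
\[\LZ_U(w,v,y)=\LZ_\Omega(w,v,y)\,\E\big[\one_{\{\gamma\subset U\}}\,q_\gamma(v;U)^{1/8}\big].\]
Moreover, the law of $\gamma$ is continuous in $v$ for the total variation distance.
\end{enumerate}
\end{lemma}

\section{Disjoint excursions in the half-plane}\label{sec::half}
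Fix $m\ge1$ and $v<x_1<\cdots<x_m<a$, and write $\bx=(x_1,\ldots,x_m)$. Let $\mu_{\bx,a}$ be the product of the measures $\int_a^\infty\mu_\HH(x_j,y)\,\ud y$, and let $A$ be the union of the $m$ paths. Define
\[Q_m(\bx;a)=\mu_{\bx,a}[\one_\disj],\qquad Q_m^*(v,\bx;a)=\mu_{\bx,a}\big[\one_\disj\,g_A'(v)^{1/8}\big],\]
\[f(\bx)=\prod_{i<j}(x_j-x_i)^{4/3},\qquad f^*(v,\bx)=f(\bx)\prod_j(x_j-v)^{1/3}.\]
Set $\lambda_m=\Delta(8m/3)=m(2m+1)/3$ and $d=m(2m-1)/3$. Then $f$ has degree $\lambda_m-m$ and $f^*$ has degree $d$.

\begin{proposition}\label{prop::half}
There are constants $c_m,c_m^*\in(0,\infty)$ such that, uniformly in all the points,
\begin{align}
(a-x_m)^{\lambda_m}Q_m(\bx;a)&=c_mf(\bx)+o\big((x_m-x_1)^{\lambda_m-m}\big),&&\text{as }\tfrac{x_m-x_1}{a-x_m}\to0;\label{eqn::Q}\\
(a-x_m)^{m+d}Q^*_m(v,\bx;a)&=c^*_mf^*(v,\bx)+o\big((x_m-v)^{d}\big),&&\text{as }\tfrac{x_m-v}{a-x_m}\to0.\label{eqn::Qstar}
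\end{align}
Moreover, there is $C=C(m)$ such that, for all positions of the points,
\begin{equation}\label{eqn::Qbound}
(a-x_m)^{m+d}Q_m^*(v,\bx;a)\le C(x_m-v)^d.
\end{equation}
\end{proposition}

The proof is by induction on $m$, and the induction step rests on two lemmas. Both use the Girsanov description of intersection exponents due to Werner~\cite{Wer04}.

\subsection{Two estimates for $\mathrm{SLE}_{8/3}(\rho)$}
Fix $\rho\in\{2/3,-4/3\}$, and write $\lambda=\lambda_m$ and $\zeta=\lambda+m(\rho+2)/2$. Let $\eta$ be $\mathrm{SLE}_{8/3}(\rho)$ from $w$ to $\infty$ with force point $o\le w$. Let $\varphi$ be a conformal map from the domain to the right of $\eta$ onto $\HH$ that fixes $\infty$. Then
\begin{equation}\label{eqn::increasing}
\varphi'\text{ and }g_t'\text{ are non-decreasing on }(w,\infty).
\end{equation}
Indeed, $\varphi^{-1}$ maps $\HH$ into $\HH$ and is real on $(\varphi(w),\infty)$. By the Nevanlinna representation, its derivative there is a constant plus $\int(\,\cdot-s)^{-2}\omega(\ud s)$, with $\omega$ a positive measure on $(-\infty,\varphi(w)]$. This is non-increasing. The same argument applies to $g_t$.

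For $o\le w<u<a$, define
\[Y(o,w,u,a)=\E\left[\left(\frac{\varphi'(u)}{\varphi(a)-\varphi(u)}\right)^{\lambda}\right],\qquad \Pi(o,w,u)=(u-w)^m(u-o)^{m\rho/2}.\]
By~\eqref{eqn::increasing} we have $0<Y\le(a-u)^{-\lambda}$. The function $Y$ is decreasing in $a$ and homogeneous of degree $-\lambda$. The function $\Pi$ is increasing in $u$, because $\rho>-2$.

\begin{lemma}\label{lem::fused}
There is $c\in(0,\infty)$ such that $Y(o,w,u,a)(a-o)^{\zeta}/\Pi(o,w,u)\to c$, uniformly as $(u-o)/(a-o)\to0$.
\end{lemma}
\begin{proof}
By scaling we may take $o=0$, $u=1$ and $w=\theta\in[0,1)$. Set $F(\theta,a)=Y(0,\theta,1,a)/(1-\theta)^m$. Let $O_t,U_t,A_t$ be the images of $o,u,a$. The difference $U_t-O_t$ is increasing and at least $2\sqrt t$, so the time $\tau_s$ at which it equals $e^s$ is bounded. By~\eqref{eqn::chordalmart},
\[N_t=g_t'(1)^\lambda\,\Pi(O_t,W_t,U_t)\]
is a local martingale, and it is bounded up to $\tau_s$. Let $\PP^*$ be the weighted law. Under $\PP^*$ there is a second force point, of weight $\rho'=8m/3$, at $1$.

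Let $\theta_s$ be the value of $(W-O)/(U-O)$ at time $\tau_s$. Under $\PP^*$, It\^o's formula gives
\[\ud\theta_s=\sqrt{\kappa\theta_s(1-\theta_s)/2}\;\ud B_s+\tfrac12\big((\rho+2)(1-\theta_s)-(\rho'+2)\theta_s\big)\ud s.\]
This is a Jacobi diffusion. Its invariant law $\nu$ is the Beta law with parameters $3(\rho+2)/4$ and $2m+3/2$. The kernel of its semigroup $P_s$ with respect to $\nu$ has an expansion in Jacobi polynomials~\cite[Section~15.13]{KT81}. The eigenvalues of the generator grow quadratically and the sup norms of the orthonormal polynomials grow polynomially. Hence this kernel tends to $1$ uniformly on $[0,1]^2$ as $s\to\infty$.

The Markov property gives $Y(0,\theta,1,a)=\E[g'_{\tau_s}(1)^\lambda Y(O_{\tau_s},W_{\tau_s},U_{\tau_s},A_{\tau_s})]$. By scaling, this reads
\[F(\theta,a)=e^{-\zeta s}\,\E^*\big[F\big(\theta_s,e^{-s}(A_{\tau_s}-O_{\tau_s})\big)\big].\]
Since $A-O$ increases and $A-U$ decreases, we have $a\le A_{\tau_s}-O_{\tau_s}\le a+e^s$. For $1<b\le a$, choose $s=\log(a/b)$. As $F$ is decreasing in its second variable,
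\begin{equation}\label{eqn::sandwich}
b^\zeta P_sF(\cdot,b+1)(\theta)\le a^\zeta F(\theta,a)\le b^\zeta P_sF(\cdot,b)(\theta).
\end{equation}
Set $n(a)=a^\zeta\int F(\cdot,a)\,\ud\nu$. It is positive, and it is finite because $(1-\theta)^{-m}$ is $\nu$-integrable. Integrating~\eqref{eqn::sandwich} against $\nu$ gives
\[\big(\tfrac{b}{b+1}\big)^\zeta n(b+1)\le n(a)\le n(b).\]
Thus $n$ decreases to a limit $c>0$. Now fix $b$ and let $a\to\infty$ in~\eqref{eqn::sandwich}. The two outer terms converge, uniformly in $\theta$, to $(\frac b{b+1})^\zeta n(b+1)$ and $n(b)$. Both tend to $c$ as $b\to\infty$.
\end{proof}

\begin{lemma}\label{lem::unfused}
Take $o=w=0$ and $0<x_1<\cdots<x_m=1$, and set
\[G=\frac{f(\varphi(\bx))\prod_j\varphi'(x_j)}{(\varphi(a)-\varphi(x_m))^\lambda}.\]
Then $a^\zeta\,\E[G]\to c\,f(\bx)\prod_jx_j^{(\rho+2)/2}$ as $a\to\infty$, uniformly in $\bx$.
\end{lemma}
\begin{proof}
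We keep the notation of the previous proof, so that $U_t=X^m_t$, $\theta_0=0$ and $N_0=1$. By~\eqref{eqn::chordalmart},
\[M_t=f(\bX_t)\prod_jg_t'(x_j)(X^j_t-W_t)(X^j_t-O_t)^{\rho/2}\]
is a local martingale, and the claimed limit is $cM_0$. Define
\[\Psi_t=\frac{f(\bX_t)\prod_jg_t'(x_j)}{g_t'(1)^\lambda},\qquad R_t=\frac{\Pi(O_t,W_t,X^1_t)}{\Pi(O_t,W_t,X^m_t)}.\]
Both lie in $(0,1]$, by~\eqref{eqn::increasing} and the monotonicity of $\Pi$. Also $\Psi_tR_tN_t\le M_t\le\Psi_tN_t$. So $M$ is bounded up to $\tau_s$, and
\begin{equation}\label{eqn::M0}
\E^*[\Psi_{\tau_s}R_{\tau_s}]\le M_0\le\E^*[\Psi_{\tau_s}].
\end{equation}

Apply the Markov property at $\tau_s$, and apply~\eqref{eqn::increasing} to the remaining curve. The conditional expectation of $G$ then lies between the values at time $\tau_s$ of
\[\Psi_t\,g_t'(1)^\lambda\,Y(O_t,W_t,X^1_t,A_t)\qquad\text{and}\qquad\Psi_t\,g_t'(1)^\lambda\,Y(O_t,W_t,X^m_t,A_t).\]
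For fixed $s$ and $a\to\infty$, Lemma~\ref{lem::fused} therefore gives, uniformly in $\bx$,
\begin{equation}\label{eqn::EG}
(c-o(1))\,\E^*[\Psi_{\tau_s}R_{\tau_s}]\le a^\zeta\,\E[G]\le(c+o(1))\,\E^*[\Psi_{\tau_s}].
\end{equation}
Finally, $X^m_t-X^1_t\le1$ and $X^m_{\tau_s}-W_{\tau_s}=e^s(1-\theta_s)$. Hence $R_{\tau_s}\ge(1-e^{-s}/(1-\theta_s))_+^{2m}$. The law of $\theta_s$ does not depend on $\bx$ and converges to $\nu$. So $\E^*[1-R_{\tau_s}]\to0$ uniformly in $\bx$ as $s\to\infty$. Comparing~\eqref{eqn::M0} with~\eqref{eqn::EG} gives the result.
\end{proof}

\subsection{Proof of Proposition~\ref{prop::half}}
For $m=1$, the relation~\eqref{eqn::Q} holds exactly, with $c_1=1$. Assume~\eqref{eqn::Q} for $m$. We prove~\eqref{eqn::Qstar} and~\eqref{eqn::Qbound} for $m$, and~\eqref{eqn::Q} for $m+1$.

Let $\eta$ start from $o=w=v$. The expected $\mu_{\bx,a}$-mass of disjoint paths that avoid $\eta$ is
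\[Q^\rho(v,\bx;a)=\E\Big[Q_m(\varphi(\bx);\varphi(a))\prod_j\varphi'(x_j)\Big].\]
Take first $v=0$ and $x_m=1$. By~\eqref{eqn::increasing},
\[\frac{\varphi(x_m)-\varphi(x_1)}{\varphi(a)-\varphi(x_m)}\le\frac1{a-1},\qquad(\varphi(x_m)-\varphi(x_1))^{\lambda-m}\prod_j\varphi'(x_j)\le\varphi'(1)^\lambda.\]
So the induction hypothesis gives $|Q^\rho-c_m\E[G]|\le o(1)\,Y(0,0,1,a)$ as $a\to\infty$. By Lemmas~\ref{lem::fused} and~\ref{lem::unfused} and scaling,
\begin{equation}\label{eqn::Qrho}
(a-x_m)^\zeta Q^\rho(v,\bx;a)=c\,c_mf(\bx)\prod_j(x_j-v)^{(\rho+2)/2}+o\big((x_m-v)^{\zeta-m}\big),
\end{equation}
uniformly as $\epsilon:=(x_m-v)/(a-x_m)\to0$. We use this for both values of $\rho$.
\begin{itemize}
\item Let $\rho=-4/3$. Then $\Delta(\rho+2)=1/8$, so $Q^\rho=Q^*_m$ by Fubini's theorem. Since $\zeta=m+d$, we obtain~\eqref{eqn::Qstar}. This gives~\eqref{eqn::Qbound} when $\epsilon$ is below some $\epsilon_0>0$. For $\epsilon\ge\epsilon_0$, the bound follows from $Q^*_m\le(a-x_m)^{-m}$.
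\item Let $\rho=2/3$, so that $\zeta=\lambda_{m+1}-1$. In $Q_{m+1}(v,\bx;a)$, condition on the endpoint $y>a$ of the excursion from $v$, and apply $T_y(z)=1/(y-z)$. The right boundary of that excursion becomes $\eta$, and so
\[Q_{m+1}(v,\bx;a)=\int_a^\infty T_y'(v)\prod_jT_y'(x_j)\;Q^\rho(T_y(v),T_y(\bx);T_y(a))\,\ud y.\]
Normalize $x_m=0$ and $a=1$. Uniformly in $y>1$, we have $T_y'=y^{-2}(1+O(\epsilon))$ on $[v,0]$. Also $T_y(1)-T_y(0)=1/(y(y-1))\ge y^{-2}$. Thus~\eqref{eqn::Qrho} applies uniformly in $y$, and we obtain~\eqref{eqn::Q} for $m+1$ with
\[c_{m+1}=c\,c_m\int_1^\infty y^{-2}(1-1/y)^\zeta\,\ud y\in(0,\infty).\]
\end{itemize}
This closes the induction.\qed

\section{Proof of Theorem~\ref{thm::BM}}\label{sec::annulus}
Fix $k\ge2$, and write $m=k-1$, $\xi=\xi_k$ and $r=e^{-p}$. A \emph{hole} is a closed analytic Jordan region $K\subset\DD$ with $0$ in its interior. Let
\[\mu_K(x)=\int_{\partial K}\mu_{\DD\setminus K}(x,y)\,|\ud y|\]
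be the measure on excursions from $e^{\ii x}$ to $\partial K$, and let $\mu_K(\bx)$ be the product of the $\mu_K(x_j)$. When $K$ is the centered disc of radius $e^{-p}$, we write $p$ in place of the subscript $K$. The mass of $\mu_p(x)$ is $\pi/p$.

By symmetry we put one endpoint at $0$. For $0<x_1<\cdots<x_m<2\pi$, set
\[Z_p(\bx)=\big(\mu_p(0)\otimes\mu_p(\bx)\big)[\one_\disj],\qquad\LD(\bx)=\prod_j\sn{x_j}^{4/3}\prod_{i<j}\sn{x_j-x_i}^{4/3}.\]

\begin{proposition}\label{prop::L1}
There is $b\in(0,\infty)$ such that $e^{\xi p}Z_p\to b\,\LD$ in $L^1(\ud\bx)$ as $p\to\infty$.
\end{proposition}

We derive a Markov property for $Z_p$ in Section~\ref{subsec::markov} and study collapsing endpoints in Section~\ref{subsec::collapse}. In Section~\ref{subsec::random} we randomize the endpoints and conclude.

\subsection{A Markov property}\label{subsec::markov}
Let $w<v<x_1<\cdots<x_m<w+2\pi$. Let $A$ be the union of $m$ disjoint excursions from the $x_j$ to $\partial K$. Let $U_A$ be the component of $\DD\setminus(K\cup A)$ adjacent to the arc $(x_m-2\pi,x_1)$; it is simply connected. Let $J_A$ be the open arc of $\partial K$ adjacent to $U_A$, which may be empty. Define
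\[F_A(w,v)=\int_{J_A}\LZ_{U_A}(w,v,y)\,|\ud y|,\qquad\Phi_K(w,v,\bx)=\mu_K(\bx)\big[\one_\disj\,F_A(w,v)\big].\]

Let $\PP$ be the law of radial $\mathrm{SLE}_{8/3}(2/3)$ from $0$ with force point $0^+$. Write
\[V_t=\phi_t(0^+),\qquad O_t=\phi_t(2\pi^-),\qquad\bX_t=\phi_t(\bx),\qquad\theta_t=V_t-W_t.\]
For $t>0$ we have $W_t<V_t<X^1_t<\cdots<X^m_t<O_t<W_t+2\pi$.

\begin{lemma}\label{lem::markov}
Let $0<t<p-\log4$ and let $K_t=g_t(\{|z|\le e^{-p}\})$. Then
\[Z_p(\bx)=\E\Big[e^{-t/4}\,\sn{\theta_t}^{-1/4}\,\Phi_{K_t}(W_t,V_t,\bX_t)\prod_j\phi_t'(x_j)\Big].\]
\end{lemma}
\begin{proof}
By Koebe's theorem, $\gamma[0,t]$ does not reach the hole. By restriction,
\[Z_p(\bx)=\mu_p(\bx)\Big[\one_\disj\int_{J_A}H_{U_A}(0,y)\,|\ud y|\Big],\]
where $0$ denotes the boundary point of angle $0$. By Lemma~\ref{lem::restriction}(a), the inner integral equals
\[\E\big[\one_{\{\gamma[0,t]\cap A=\emptyset\}}\,e^{-t/4}\sn{\theta_t}^{-1/4}F_{g_t(A)}(W_t,V_t)\big].\]
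Now exchange $\E$ and $\mu_p(\bx)$. By restriction and covariance, $g_t$ maps the measure $\mu_p(x_j)$, restricted to paths avoiding $\gamma[0,t]$, to $\phi_t'(x_j)\mu_{K_t}(X^j_t)$.
\end{proof}

The hole $K_t$ is nearly a disc. The next lemma lets us replace it by a disc.

\begin{lemma}\label{lem::mono}
If $K\subset K'$ are holes, then $\Phi_K\le(1+o(1))\Phi_{K'}$, uniformly as the diameter of $K'$ tends to zero.
\end{lemma}
\begin{proof}
Let $\LE_A(u)=\int_{J_A}H_{U_A}(u,y)|\ud y|$, which is the $\mu_K(u)$-mass of paths avoiding $A$. Set
\[\hat F_A(w,v)=\LE_A(w)^{5/8}\,\LE_A(v)^{1/8}\Big(\int_w^v\LE_A(u)\,\ud u\Big)^{1/4}.\]
Both $F_A$ and $\hat F_A$ have weights $5/8$ and $1/8$ at $w$ and $v$, and both vanish if $J_A=\emptyset$. Otherwise, map $U_A$ onto $\HH$ so that the outer arc goes to $(-1,1)$ and $J_A$ goes to $\{|y|>R\}$. The extremal distance between these arcs in $U_A$ is at least that between $\partial\DD$ and $\partial K$. Hence $R\to\infty$, uniformly in $A$, as the hole shrinks. In the new coordinates both $F_A$ and $\hat F_A$ equal $(2/R)(v-w)^{1/4}(1+O(1/R))$. So it is enough to prove exact monotonicity with $\hat F_A$ in place of $F_A$.

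Stop all paths when they first hit $K'$. This maps $\mu_K(u)$ to a measure bounded by $\mu_{K'}(u)$. It preserves disjointness and replaces $A$ by a subset, so it can only increase $\LE_A$. The monotonicity follows.
\end{proof}

\subsection{Collapsing endpoints in a fixed annulus}\label{subsec::collapse}
\begin{lemma}\label{lem::collapse}
Fix $T>0$. There is $C_T<\infty$ such that
\begin{equation}\label{eqn::Phibound}
\Phi_T(w,v,\bx)\le C_T(v-w)^{1/4}(x_m-v)^d.
\end{equation}
There is also a bounded, continuous and positive function $G_T$ on $(0,2\pi)$ such that, as $x_m-v\to0$,
\begin{equation}\label{eqn::Philimit}
\Phi_T(w,v,\bx)=G_T(v-w)f^*(v,\bx)+o\big((x_m-v)^d\big),
\end{equation}
uniformly for $v-w$ in compact subsets of $(0,2\pi)$.
\end{lemma}
\begin{proof}
Take $w=0$, and lift the annulus to the strip $S=\{0<\operatorname{Im}z<T\}$. For $y\in\R+\ii T$, let $\E^{v,y}$ refer to $\mathrm{SLE}_{8/3}(2/3)$ in $S$ from $0$ to $y$ with force point $v$. Let $\tilde U_A$ be the lift of $U_A$ adjacent to $[0,v]$. Lemma~\ref{lem::restriction}(b) gives
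\[F_A(0,v)=\int_{\R+\ii T}\LZ_S(0,v,y)\,\E^{v,y}\big[\one_{\{\gamma\subset\tilde U_A\}}\,q_\gamma(v;\tilde U_A)^{1/8}\big]\,\ud y.\]
The event $\{\gamma\subset\tilde U_A\}$ says that $\gamma$ avoids all lifts of $A$. It implies the event $E=\{\gamma\cap(\gamma+2\pi)=\emptyset\}$.

On $E$, let $\Sigma$ be the part of $S$ between $\gamma$ and $\gamma+2\pi$. Let $\psi$ map $\Sigma$ onto $\HH$ with $\psi(y)=\infty$. The top side of $\Sigma$ goes to $(a,\infty)$, where $a=\psi(y+2\pi)$. Excursions that avoid the projection of $\gamma$ lift to excursions in $\Sigma$. With $A$ lifted in this way, the restriction property gives
\[q_\gamma(v;\tilde U_A)=q_\gamma(v;\Sigma)\,g'_{\psi(A)}(\psi(v)).\]
Integrating over $A$, we obtain
\begin{equation}\label{eqn::mixture}
\Phi_T(0,v,\bx)=\int_{\R+\ii T}\LZ_S(0,v,y)\,\E^{v,y}\Big[\underbrace{\one_E\,q_\gamma(v;\Sigma)^{1/8}\,Q^*_m(\psi(v),\psi(\bx);a)\prod_j\psi'(x_j)}_{\Xi(v,\bx)}\Big]\,\ud y.
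\end{equation}

We first prove~\eqref{eqn::Phibound}. For $u\in(0,2\pi)$, the quantity $\psi'(u)/(a-\psi(u))$ is the mass of excursions in $\Sigma$ from $u$ to the top side. It is therefore at most $\pi/T$. Integrating this bound, we find
\[\frac{\psi'(x_j)}{a-\psi(x_m)}\le C_T,\qquad\frac{\psi(x_m)-\psi(v)}{a-\psi(x_m)}\le C_T(x_m-v).\]
By~\eqref{eqn::Qbound}, we get the deterministic bound $\Xi\le C_T(x_m-v)^d$. Moreover, with $\alpha=\pi/(2T)$,
\[H_S(0,v)=\alpha^2\sinh^{-2}(\alpha v),\qquad H_S(u,y)=\alpha^2\cosh^{-2}(\alpha(\operatorname{Re}y-u)).\]
So $\LZ_S(0,v,y)\le C_Tv^{1/4}e^{-2\alpha|\operatorname{Re}y|}$, and~\eqref{eqn::Phibound} follows.

Next, let $v\to\theta\in(0,2\pi)$ and $x_m-v\to0$ along any sequence. By the last assertion of Lemma~\ref{lem::restriction} and the two bounds above, replacing $\E^{v,y}$ by $\E^{\theta,y}$ in~\eqref{eqn::mixture} costs $o((x_m-v)^d)$. For fixed $\gamma$, the map $\psi$ is analytic near $\theta$ and $q_\gamma(\cdot\,;\Sigma)$ is continuous. Hence~\eqref{eqn::Qstar} gives
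\[\Xi(v,\bx)=\Xi_\theta\,f^*(v,\bx)+o\big((x_m-v)^d\big),\qquad\Xi_\theta=c_m^*\one_E\,q_\gamma(\theta;\Sigma)^{1/8}\Big(\frac{\psi'(\theta)}{a-\psi(\theta)}\Big)^{m+d}.\]
By dominated convergence, $\Phi_T(0,v,\bx)=G_T(\theta)f^*(v,\bx)+o((x_m-v)^d)$, with the bounded function
\[G_T(\theta)=\int_{\R+\ii T}\LZ_S(0,\theta,y)\,\E^{\theta,y}[\Xi_\theta]\,\ud y.\]
As this holds along every such sequence, $G_T$ is continuous and~\eqref{eqn::Philimit} is locally uniform.

Finally, apply Lemma~\ref{lem::restriction}(b) to a rectangle $U$ of height $T$ and width less than $2\pi$ whose base contains $[0,\theta]$ in its interior. It shows that $E$ has positive probability for all $y$ on the top side of $U$. Thus $G_T>0$.
\end{proof}

\subsection{Random endpoints}\label{subsec::random}
Define the Coulomb gas function
\[\LC(w,v,\bx)=\prod_j\sn{x_j-w}\sn{x_j-v}^{1/3}\prod_{i<j}\sn{x_j-x_i}^{4/3},\]
and note that $\LC(0,0,\bx)=\LD(\bx)$. Divide~\eqref{eqn::radialmart} for the weights $(2/3,8/3,\ldots,8/3)$ by~\eqref{eqn::radialmart} for the single weight $2/3$. We find that
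\begin{equation}\label{eqn::mainmart}
\mathcal{M}_t(\bx)=e^{(\xi-1/4)t}\,\LC(W_t,V_t,\bX_t)\prod_j\phi_t'(x_j)
\end{equation}
is a local martingale under $\PP$. Since $\phi_t'\le1$, it is bounded on bounded time intervals, so it is a martingale. Let $\PP^{\bx}$ be the weighted law, which is radial $\mathrm{SLE}_{8/3}(2/3,8/3,\ldots,8/3)$.

Following the construction in~\cite{FLW23}, we define a probability measure $\QQ$ in two steps.
\begin{itemize}
\item Sample $\bx$ with density proportional to $\LD$.
\item Given $\bx$, sample $\gamma$ from $\PP^{\bx}$.
\end{itemize}

\begin{lemma}\label{lem::ergodic}
Fix $T>0$ and set
\[\Lambda_t=\frac{\Phi_T(W_t,V_t,\bX_t)}{\sn{\theta_t}^{1/4}\,\LC(W_t,V_t,\bX_t)}.\]
There is $a_T\in(0,\infty)$ such that $\int\big|\E^{\bx}[\Lambda_t]-a_T\big|\,\LD(\bx)\,\ud\bx\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Write $\theta_t'=O_t-W_t$ and $\ell_t=\theta'_t-\theta_t$. The derivative of $\cot(\cdot/2)$ is at most $-1/2$. Hence $\partial_t\ell_t\le-\ell_t/2$ and $\ell_t\le2\pi e^{-t/2}$.

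\emph{Step 1: comparison with a stationary diffusion.} Under $\PP^{\bx}$ all force points lie in $[V_t,O_t]$, and their weights add up to $8k/3-2$. So the drift of $\theta_t$ is at most $\frac{4k}3\cot(\theta_t/2)$, and the drift of $\theta'_t$ is at least $\frac{4k}3\cot(\theta_t'/2)$. With the same Brownian motion, let
\[\ud\Theta_t=\tfrac{4k}{3}\cot(\Theta_t/2)\,\ud t-\sqrt\kappa\,\ud B_t.\]
This diffusion stays in $(0,2\pi)$, and its invariant law $\nu$ has density proportional to $\sn{\theta}^{2k}$. Take $\Theta_0$ with law $\nu$, independent of $B$. Then $\theta_0=0<\Theta_0<2\pi=\theta'_0$. The differences $\theta_t-\Theta_t$ and $\Theta_t-\theta'_t$ are differentiable for $t>0$, and they decrease whenever they are positive. Hence
\begin{equation}\label{eqn::comparison}
\theta_t\le\Theta_t\le\theta_t'=\theta_t+\ell_t,\qquad\text{and }\Theta_t\text{ has law }\nu\text{ for every }t\text{ and }\bx.
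\end{equation}

\emph{Step 2: the endpoints given the curve.} Under $\QQ$, the pair $(\bx,\gamma[0,t])$ has law proportional to $\mathcal M_t(\bx)\,\ud\bx\,\ud\PP$. The product $\prod_j\phi_t'(x_j)$ in~\eqref{eqn::mainmart} is the Jacobian of $\bx\mapsto\bX_t$. So, given $\gamma[0,t]$, the vector $\bX_t$ has density $\LC(W_t,V_t,\cdot)/\mathcal N_t$ on the simplex $\{V_t<X^1<\cdots<X^m<O_t\}$, where $\mathcal N_t$ is the normalizing integral.

To bound $\mathcal N_t$ from below, keep only the points in the middle half of $(V_t,O_t)$. These satisfy $X^j-W_t\ge\theta'_t/4$ and $W_t+2\pi-X^j\ge(2\pi-\theta_t)/4$. For $\ell_t\le1$, we obtain
\begin{equation}\label{eqn::Nlower}
\mathcal N_t\ge c\,\ell_t^{m+d}\big(\theta_t'(2\pi-\theta_t)\big)^m,
\end{equation}
with $c=c(m)>0$. Together with~\eqref{eqn::Phibound}, this gives
\begin{equation}\label{eqn::Lambdabound}
\QQ\big[\Lambda_t\mid\gamma[0,t]\big]\le C_T\big(\theta'_t(2\pi-\theta_t)\big)^{-m-1/4}.
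\end{equation}

\emph{Step 3: the limit.} Set $\tilde G(\theta)=G_T(\theta)\sn{\theta}^{-m-1/4}$ and $a_T=\int\tilde G\,\ud\nu\in(0,\infty)$. Fix a small $\epsilon>0$. Choose a continuous function $\chi$ with values in $[0,1]$, equal to $1$ on $[2\epsilon,2\pi-2\epsilon]$ and to $0$ outside $[\epsilon,2\pi-\epsilon]$. Write
\[\Lambda_t=(1-\chi(\theta_t))\Lambda_t+\chi(\theta_t)\big(\Lambda_t-\tilde G(\theta_t)\big)+(\chi\tilde G)(\theta_t).\]
We estimate the three terms for large $t$.
\begin{itemize}
\item By~\eqref{eqn::Lambdabound} and~\eqref{eqn::comparison}, once $\ell_t\le\epsilon$, the $\QQ$-expectation of the first term is at most
\[C_T\int\one_{\{\theta\notin[3\epsilon,2\pi-3\epsilon]\}}\big(\theta(2\pi-\theta)\big)^{-m-1/4}\,\nu(\ud\theta).\]
This tends to zero with $\epsilon$.
\item On the support of $\chi$ we have $\LC(W_t,V_t,\bX_t)=\sn{\theta_t}^mf^*(V_t,\bX_t)(1+o(1))$. So~\eqref{eqn::Philimit} gives
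\[\big|\sn{\theta_t}^{-1/4}\Phi_T(W_t,V_t,\bX_t)-\tilde G(\theta_t)\,\LC(W_t,V_t,\bX_t)\big|\le o(1)\,\ell_t^d,\]
with a deterministic $o(1)$. Integrate over the simplex and divide by $\mathcal N_t$. By~\eqref{eqn::Nlower}, the second term tends to zero in $L^1(\QQ)$.
\item The function $\chi\tilde G$ is uniformly continuous. By~\eqref{eqn::comparison}, the $\PP^{\bx}$-expectation of the third term tends to $\int\chi\tilde G\,\ud\nu$, uniformly in $\bx$.
\end{itemize}
Letting $t\to\infty$ and then $\epsilon\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop::L1}]
Fix a large $T$ and set $t_\pm=p-T-2\log(1\pm e^{-T})$. Koebe's growth theorem, applied to $g_t^{-1}$, gives
\[K_{t_+}\subset\{|z|\le e^{-T}\}\subset K_{t_-}\subset\{|z|\le2e^{-T}\}.\]
Apply Lemmas~\ref{lem::markov} and~\ref{lem::mono} at the times $t_\pm$, and change measure by~\eqref{eqn::mainmart}. We find numbers $\epsilon_T$, tending to zero as $T\to\infty$, such that for all large $p$ and all $\bx$,
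\[(1-\epsilon_T)\,e^{\xi T}\LD(\bx)\,\E^{\bx}[\Lambda_{t_-}]\le e^{\xi p}Z_p(\bx)\le(1+\epsilon_T)\,e^{\xi T}\LD(\bx)\,\E^{\bx}[\Lambda_{t_+}].\]
With $b_T=e^{\xi T}a_T$, Lemma~\ref{lem::ergodic} yields
\begin{equation}\label{eqn::almost}
\limsup_{p\to\infty}\big\|e^{\xi p}Z_p-b_T\LD\big\|_1\le\epsilon_T\,b_T\,\|\LD\|_1.
\end{equation}
Thus the lower and upper limits of $e^{\xi p}\|Z_p\|_1/\|\LD\|_1$ both lie in $[(1-\epsilon_T)b_T,(1+\epsilon_T)b_T]$, for every large $T$. They are therefore positive, finite and equal. If $b$ is their common value, then $b_T\to b$. Letting $T\to\infty$ in~\eqref{eqn::almost} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::BM}]
By the last-exit decomposition, the time reversal of $\mathsf B^j[\sigma_r^j,\tau^j]$ has law $\frac{p}{2\pi^2}\int_0^{2\pi}\mu_p(x)\,\ud x$. So, on $E_r$, the exit points have a density that is invariant under rotations and permutations, and equals $(p/2\pi^2)^kZ_p(\bx)$ at $(0,\bx)$. Both assertions now follow from Proposition~\ref{prop::L1}.
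\end{proof}

\section{Proof of Theorem~\ref{thm::perco}}\label{sec::perco}
\subsection{Preliminaries}
Let $U$ be a Jordan domain with piecewise smooth boundary, and let $I,J$ be disjoint closed boundary arcs. Let $N^\delta(U;J,I)$ be the number of oriented interface arcs that run in $U$ from $J$ to $I$. We use three standard facts.
\begin{enumerate}
\item[(P1)] As $\delta\to0$, the law of $N^\delta(U;J,I)$ converges to a law that depends only on the conformal modulus of $(U;J,I)$~\cite{Smi01,SW01,CN06,CN07}.
\item[(P2)] The variable $N^\delta(U;J,I)$, and the variable $N$ for fixed $r$, have exponential tails and are positive with probability bounded below, uniformly in small $\delta$. This follows from the Russo--Seymour--Welsh estimates and the van den Berg--Kesten inequality.
\item[(P3)] In the limit $\delta\to0$, the probability of three alternating arms across a half-annulus with ratio of radii $\epsilon$ is $\epsilon^{2+o(1)}$. The probability of six alternating arms across an annulus with this ratio is $\epsilon^{35/12+o(1)}$~\cite{SW01}.
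\end{enumerate}
The excursion mass $\int_I\int_JH_U$ determines the modulus, takes all values in $(0,\infty)$, and is additive in $I$. By (P1) and (P2), the limit of $\E[N^\delta(U;J,I)]$ is a positive function of this mass, and it is also additive in $I$. It is therefore linear: there is $c_0\in(0,\infty)$ such that
\begin{equation}\label{eqn::mean}
\lim_{\delta\to0}\E[N^\delta(U;J,I)]=c_0\int_I\int_JH_U(x,y)\,|\ud x|\,|\ud y|.
\end{equation}
This is one form of the known correspondence between percolation hulls and Brownian excursions; see~\cite{LW00,LSW03,Dub06}. We need a version for $k$ curves. Write $\mu=\int_0^{2\pi}\mu_p(x)\,\ud x$, and let $z(e)$ be the outer endpoint of a path $e$.

\begin{lemma}\label{lem::moment}
Fix $r=e^{-p}$ and $k\ge2$. For every continuous function $g$ on $(\partial\DD)^k$,
\[\lim_{\delta\to0}\E\Big[\sum_{i_1,\ldots,i_k\text{ distinct}}g(z_{i_1},\ldots,z_{i_k})\Big]=c_0^k\,\mu^{\otimes k}\big[\one_\disj\,g(z(e_1),\ldots,z(e_k))\big].\]
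\end{lemma}

\subsection{Proof of Theorem~\ref{thm::perco}}
Let $g$ be symmetric. By Proposition~\ref{prop::L1}, the right-hand side in Lemma~\ref{lem::moment} equals $C_kr^{\xi_k}(\bar g+o(1))$ as $r\to0$, with $C_k\in(0,\infty)$.

On the left-hand side, the event $\{N=k\}$ contributes $k!\,\E[g(z_1,\ldots,z_k)\one_{\{N=k\}}]$. The event $\{N>k\}$ contributes at most $\|g\|_\infty\,\E[N(N-1)\cdots(N-k)]$ in absolute value. By Lemma~\ref{lem::moment} and Proposition~\ref{prop::L1} for $k+1$, the limit of this bound as $\delta\to0$ is $O(r^{\xi_{k+1}})=o(r^{\xi_k})$. The same estimate applies to $\PP[N>k]$.

Hence, as $\delta\to0$ and then $r\to0$,
\[k!\,r^{-\xi_k}\,\E[g(z_1,\ldots,z_k)\one_{\{N=k\}}]\to C_k\bar g,\qquad k!\,r^{-\xi_k}\,\PP[N\ge k]\to C_k,\]
where the second limit comes from $g=1$. Dividing one by the other proves the theorem.\qed

\subsection{Proof of Lemma~\ref{lem::moment}}
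Let $\mathcal K$ be the space of compact connected subsets $e$ of $\overline{\Ann}_r$ that meet both circles, with a marked point $z(e)\in e\cap\partial\DD$. It is compact for the Hausdorff distance together with the distance between marked points. Let $\iota_\delta$ be the intensity measure of the outward crossings, viewed as a measure on $\mathcal K$. Its mass is bounded, by (P2). So it suffices to prove the lemma along any sequence $\delta\to0$ for which $\iota_\delta$ converges weakly to some $\iota$.

\emph{Step 1: distinct outward crossings stay apart.} Let $\mathcal B_\epsilon$ be the event that two distinct outward crossings come within distance $2\epsilon$ of each other. We claim that
\begin{equation}\label{eqn::apart}
\lim_{\epsilon\to0}\limsup_{\delta\to0}\PP[\mathcal B_\epsilon]=0.
\end{equation}
Fix $\eta_0$ small compared with $r$ and $1-r$, and take $\epsilon\ll\eta\ll\eta_0$. There are two cases.
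\begin{itemize}
\item The close approach occurs within distance $\eta$ of $\partial\Ann_r$. Then both crossings traverse $\Ann_r\cap\{3\eta<|z-z_0|<\eta_0\}$, for one of $O(1/\eta)$ boundary points $z_0$. This produces three alternating arms. By (P1) and (P3), the total probability is at most $\eta^{1+o(1)}$ in the limit $\delta\to0$.
\item It occurs farther from $\partial\Ann_r$, in one of $O(\epsilon^{-2})$ discs of radius $4\epsilon$. The two crossings are separated in $\Ann_r$ by inward crossings, so a third crossing meets the same disc. This produces six alternating arms from radius $4\epsilon$ to radius $\eta/2$. For fixed $\eta$, the total probability is at most $\epsilon^{11/12+o(1)}$ in the limit $\delta\to0$.
\end{itemize}
Letting $\epsilon\to0$ and then $\eta\to0$ gives~\eqref{eqn::apart}.

\emph{Step 2: factorization.} Let $\chi_\epsilon$ be a continuous function on $\mathcal K^k$ with values in $[0,1]$. Choose it to vanish when two of the sets are within distance $\epsilon$, and to equal $1$ when all mutual distances are at least $2\epsilon$. Whether a given lattice arc is an outward crossing depends only on the hexagons adjacent to it. For $\delta\ll\epsilon$, independence gives
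\[\E\Big[\sum_{e_1,\ldots,e_k}\chi_\epsilon\,g\Big]=\iota_\delta^{\otimes k}[\chi_\epsilon\,g],\]
where the sum runs over distinct outward crossings. Removing $\chi_\epsilon$ from the left-hand side changes it by at most $\|g\|_\infty\E[N^k\one_{\mathcal B_\epsilon}]$. Let $\delta\to0$ and then $\epsilon\to0$, and use~\eqref{eqn::apart} and (P2). We find that the expectation in the lemma converges to $\iota^{\otimes k}[\one_\disj\,g]$.

\emph{Step 3: replacing one curve at a time.} Let $A$ be a non-empty finite union of elements of $\mathcal K$. We claim that, for every Borel set $I\subset\partial\DD$,
\begin{equation}\label{eqn::replace}
\iota[e\cap A=\emptyset,\ z(e)\in I]=c_0\,\mu[e\cap A=\emptyset,\ z(e)\in I].
\end{equation}
A set $e$ that avoids $A$ lies in one component $V$ of $\overline\Ann_r\setminus A$. Every component of $A$ meets both circles, so $V\cap\Ann_r$ is simply connected. Choose increasing piecewise smooth Jordan domains $U_n$ with $\overline U_n\subset V$, each meeting the two circles in finitely many arcs, such that the relative interiors of the $\overline U_n$ exhaust $V$.

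Let $I$ be an open arc. By~\eqref{eqn::mean} and restriction, the expected number of outward crossings that run in $U_n$ and end in $I$ converges to $c_0\,\mu[e\subset\overline U_n,\ z(e)\in I]$. Apply the portmanteau theorem and let $n\to\infty$. This gives
\[\iota[e\subset V,\ z(e)\in I]\le c_0\,\mu[e\subset V,\ z(e)\in I]\le\iota[e\subset V,\ z(e)\in\bar I].\]
Applying the second inequality to arcs that increase to $I$ shows that the first is an equality. Summing over $V$ proves~\eqref{eqn::replace}.

Finally, in $\iota^{\otimes k}[\one_\disj\,g]$, fix all the sets but one and let $A$ be their union. It is non-empty because $k\ge2$. By~\eqref{eqn::replace} and Fubini's theorem, we may replace the remaining factor $\iota$ by $c_0\mu$. After $k$ such replacements we reach $c_0^k\mu^{\otimes k}[\one_\disj\,g]$.\qed

\appendix
\section{Proof of Lemma~\ref{lem::restriction}}\label{appendix}
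\paragraph*{Part (a).}
Map $U$ onto $\HH$ with $y\mapsto\infty$. Let $\tilde g_t$ be the chordal Loewner maps of the image of $\gamma$, in the original time. Let $h_t$ be the induced conformal map from $g_t(U\setminus\gamma[0,t])$, written in the angular coordinate, onto $\HH$. Set $\tilde W_t=h_t(W_t)$ and $\tilde V_t=h_t(V_t)$. Since $\tilde g_t$ is normalized at $\infty$, the expression under the expectation is a constant multiple of
\[M_t=e^{-t/4}\,h_t'(W_t)^{5/8}\,h_t'(V_t)^{1/8}\left(\frac{\tilde V_t-\tilde W_t}{\sn{V_t-W_t}}\right)^{1/4}.\]
That expression tends to $H_U(w,y)$ as $t\to0$.

The two Loewner equations give
\[\partial_th_t(z)=\frac{2h_t'(W_t)^2}{h_t(z)-h_t(W_t)}-h_t'(z)\cot\frac{z-W_t}2.\]
At $z=W_t$ this yields
\[\partial_th_t=-3h_t'',\qquad\partial_th_t'=\frac{(h_t'')^2}{2h_t'}-\frac43h_t'''+\frac16h_t'.\]
By It\^o's formula, $e^{-5t/48}h_t'(W_t)^{5/8}$ is a local martingale for radial $\mathrm{SLE}_{8/3}$. Under the weighted law $\tilde W$ has no drift, so $\gamma$ becomes chordal $\mathrm{SLE}_{8/3}$ in $U$ towards $y$.

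Multiply this local martingale by~\eqref{eqn::chordalmart} for the image curve and divide by~\eqref{eqn::radialmart}, both with one force point of weight $2/3$. Since $5/48+7/48=1/4$, the result is a constant multiple of $M_t$. Thus $M_t$ is a local martingale for radial $\mathrm{SLE}_{8/3}(2/3)$, and the weighted law $\tilde\PP$ is chordal $\mathrm{SLE}_{8/3}(2/3)$ in $U$ from $w$ to $y$. This argument applies at positive times, when $V_t>W_t$, and it extends to time zero by continuity.

Let $\sigma_n$ be the first time that $M\ge n$ or that $\gamma$ comes within $1/n$ of $\DD\setminus U$. Then
\[\E[M_t\one_{\{\sigma_n>t\}}]=M_0\,\tilde\PP[\sigma_n>t].\]
Under $\tilde\PP$, the curve touches $\partial U$ only at its ends. By Koebe's theorem, it reaches radial time $t$ before it reaches $y$. Hence $\tilde\PP[\sigma_n>t]\to1$, and (a) follows by monotone convergence.

\paragraph*{Part (b).}
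Take $\Omega=\HH$ and $y=\infty$. Let $A$ be the closure of $\HH\setminus U$, and let $h_t=g_{g_t(A)}$. The same argument, without the term $h_t'/6$, shows that
\[M_t=\one_{\{\gamma[0,t]\cap A=\emptyset\}}\,h_t'(W_t)^{5/8}\,h_t'(V_t)^{1/8}\left(\frac{h_t(V_t)-h_t(W_t)}{V_t-W_t}\right)^{1/4}\]
is a martingale, with $M_0=\LZ_U/\LZ_\Omega$. For $u\in[W_t,V_t]$, the number $h_t'(u)$ is the probability that an excursion from $u$ to $\infty$ avoids $g_t(A)$. So $M_t\le1$, and it remains to find $\lim M_t$ on the event $\{\gamma\cap A=\emptyset\}$.

Let $A_-$ and $A_+$ be the parts of $A$ to the left and to the right of $\gamma$. We have $g_t'\le1$ on $\R\setminus\{w\}$. By Schwarz reflection and Koebe's distortion theorem, $g_t(A_+)$ stays within bounded distance of $V_t$, and $g_t(A_-)$ stays within bounded distance of $g_t(w-1)<W_t$. Also $V_t-W_t\to\infty$, since it is a multiple of a Bessel process of dimension three. We now take the three factors in turn.
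\begin{itemize}
\item We have $h_t'(W_t)\to1$ along the exit times of large discs, by~\cite[Lemma~6.2]{LSW03} applied to $A_-$ and $A_+$.
\item The last factor is a power of the average of $h_t'$ over $[W_t,V_t]$. An excursion from $u$ hits a half-disc of bounded radius at distance $R$ with probability $O(R^{-2})$. So this average tends to $1$.
\item By the same bound, $g_t(A_-)$ changes $h_t'(V_t)$ by $o(1)$. By Carath\'eodory's kernel theorem, $(g_t-V_t)/g_t'(v)$ converges, uniformly near $A_+$, to a conformal map from the domain to the right of $\gamma$ onto $\HH$ that fixes $\infty$. Hence $h_t'(V_t)\to q_\gamma(v;U)$.
\end{itemize}
Thus $M_t\to\one_{\{\gamma\subset U\}}q_\gamma(v;U)^{1/8}$, which proves the identity.

For the last assertion, let $w<v'<v$. By~\eqref{eqn::chordalmart} and~\eqref{eqn::increasing}, the law with force point $v'$ has density at most $((v-w)/(v'-w))^{1/4}$ with respect to the law with force point $v$, up to any time $t$. The same bound therefore holds for the whole curves, and it gives continuity in total variation.\qed

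\end{document}
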